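\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pf}[1]{\noindent\textit{Proof of #1.}\ }
\newcommand{\epf}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title{L-space knots and genus two mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The botany problem in knot Floer homology asks how many knots share a given knot Floer homology. For L-space knots, Hedden and Watson conjectured that this number is finite. We show that it has no universal bound, even among hyperbolic knots: for every $N$ there are $N$ distinct hyperbolic L-space knots with the same knot Floer complex. The knots are genus two mutants of one another, so they also have the same volume and the same colored Jones polynomials.
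\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An \textit{L-space} is a rational homology $3$--sphere $Y$ with
$\dim \widehat{\mathrm{HF}}(Y;\mathbb{Z}/2\mathbb{Z}) = |H_1(Y;\mathbb{Z})|$,
and an \textit{L-space knot} is a knot in $S^3$ on which some nontrivial Dehn surgery produces an L-space. We say that the knot is \textit{positive} if the surgery slope can be taken positive; this can always be arranged by passing to the mirror image. L-space knots are rigid in several ways:

\smallskip

$\bullet$ The Alexander polynomial of a positive L-space knot determines its knot Floer complex $\mathrm{CFK}^\infty$ up to filtered chain homotopy equivalence \cite{OS, OSS}.

$\bullet$ The exterior of an L-space knot fibers over the circle \cite{Ni}.

$\bullet$ An L-space knot has no essential Conway sphere, and hence no Conway mutant other than itself \cite{LMZ}.

\medskip

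The \textit{botany problem} of Hedden and Watson \cite{HW} asks how many knots have a given knot Floer homology. They showed that the answer can be infinite, and conjectured that it is finite for L-space knots; see also \cite{BM}. In this paper we study the uniform version of their problem.

\begin{question}
\label{uniform}
Is there a constant $N$ such that at most $N$ L-space knots, or at most $N$ hyperbolic L-space knots, have the same knot Floer homology?
\end{question}

\begin{example}
The torus knot $T_{3,4}$ and the $(2,3)$--cable of $T_{2,3}$ are L-space knots with the same Alexander polynomial. Each of the hyperbolic L-space knots of Baker and Kegel \cite{BK} has the Alexander polynomial of a cable of a torus knot.
\end{example}

To our knowledge, no family in which such coincidences have unbounded multiplicity was known. For the related class of positively twisted torus knots, Adnan and Park \cite{AP} conjecture that the Alexander polynomial is a complete invariant. Moreover, the usual ways of making many similar knots are unavailable. Conway mutation is excluded by \cite{LMZ}, and the infinite families in \cite{HW} consist of ribbon knots.

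Recall that a \textit{genus two mutation} of a knot $K$ is the operation of cutting $S^3$ along a closed surface of genus two disjoint from $K$ and regluing by the hyperelliptic involution. It turns out that L-space knots, despite having no Conway mutants, can have many genus two mutants.

\begin{theorem}[\textbf{mutant L-space knots}]
\label{mutants}
For every integer $k \ge 1$ there are $2^{k-1}$ mutually distinct, hyperbolic, positive L-space knots, any two of which are related by a sequence of genus two mutations.
\end{theorem}

Genus two mutation of knots in $S^3$ preserves the Alexander polynomial and the colored Jones polynomials \cite{CL, DGST}, as well as the hyperbolic volume \cite{Rub}. Hence Theorem~\ref{mutants} answers both parts of Question~\ref{uniform} in the negative.

\begin{corollary}
\label{botany}
For every $N$ there are $N$ mutually distinct hyperbolic L-space knots with the same knot Floer complex, the same colored Jones polynomials and the same volume.
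\end{corollary}

Each of these sets is finite, so the corollary does not conflict with the conjecture of Hedden and Watson. It shows that any bound in that conjecture must depend on the knot Floer homology.

Our construction combines two known ideas. First, an alternating diagram with an unknotting crossing gives an L-space knot by the Montesinos trick. Such diagrams are generated by the moves of Tsukamoto \cite{Tsu}, which McCoy \cite{McC} expressed in terms of plane graphs. Second, Agol \cite{Agol} showed that surgeries on alternating chainmail links give a class of L-spaces extending the double branched covers of alternating links. We carry Tsukamoto's tongue move over to this larger class. There, different planar embeddings of one graph can give different knots.

In Section~\ref{chainmail} we review chainmail surgeries, and in Section~\ref{moves} we introduce two moves which preserve the surgered manifold. The knots are constructed in Section~\ref{construction}. They depend on twisting parameters, and in Section~\ref{limits} we prove that the limits of their exteriors under twisting are hyperbolic. In Section~\ref{distinct} we use these limits and the flyping theorem to distinguish the knots. Section~\ref{questions} contains some questions.

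\section{Chainmail surgeries and L-spaces}
\label{chainmail}

A \textit{weighted plane graph} is a finite graph $G \subset \mathbb{R}^2$ with a weight $s(v) \in \mathbb{Z}$ at each vertex and a weight $w(e) \in \mathbb{Q} \cup \{\infty\}$ on each edge. Choose a small disk $D_v$ around each vertex, and let $U_v = \partial D_v$, oriented counterclockwise. Shorten the edges to disjoint arcs which end just inside these disks, and put
$$c_e = \partial(e \times [-1,1]) \subset \mathbb{R}^2 \times \mathbb{R} \subset S^3.$$
If $e$ joins distinct vertices $u$ and $v$, then $c_e$ links $U_u$ and $U_v$ once each, with opposite signs.

\begin{definition}[\textbf{chainmail surgery}]
We denote by $Y(G)$ the result of $s(v)$--surgery on every $U_v$ and $(-1/w(e))$--surgery on every $c_e$.
\end{definition}

Suppose that $G$ has no loops and that every edge has weight $\pm 1$. Blowing down the circles $c_e$, we obtain the \textit{chainmail link} $L(G)$, whose components we still call $U_v$. It has a right-handed full twist for each edge of weight $1$ and a left-handed one for each edge of weight $-1$. As we run along a component through such a clasp, we pass first over and then under the other component if the weight is $1$, and first under and then over if it is $-1$. The manifold $Y(G)$ is surgery on $L(G)$, and the linking matrix $\Lambda(G)$ is the matrix of the quadratic form
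\begin{equation}
\label{form}
\sum_v s(v)\xi_v^2 + \sum_{e = uv} w(e)(\xi_u - \xi_v)^2.
\end{equation}

\begin{lemma}
\label{reduction}
The following operations do not change $Y(G)$.
\begin{enumerate}
\item Deleting an edge of weight $0$, or a loop of weight $1$.
\item Contracting an edge $uv$ of weight $\infty$, where $u \ne v$, and giving the new vertex the weight $s(u)+s(v)$.
\item Replacing a path of $m$ edges of weight $1$, whose interior vertices have degree two and weight $0$, by a single edge of weight $1/m$.
\end{enumerate}
Operation $(2)$ is also valid if $U_u$ is drilled out instead of surgered. In that case the component of the new vertex is drilled out, and its meridian is that of $U_u$.
\end{lemma}

\pf{Lemma~\ref{reduction}}
(1) For weight $0$ the surgery is trivial. If $e$ is a loop at $v$, move the top side of $c_e$ above, and its bottom side below, the rest of the link. We can then bring its vertical sides together inside $D_v$, so $c_e$ is a split unknot.

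(2) Slide $U_u$ over $U_v$ along a planar band next to $e$. Then $c_e$ is a $0$--framed meridian of $U_v$, and we may erase both $c_e$ and $U_v$. If $U_u$ is drilled out, the slide is an isotopy of $U_u$ in the surgered manifold.

(3) At an interior vertex $v$ with edges $e$ and $f$, slide $c_e$ over $c_f$ along a vertical band across $D_v$, and cancel $c_f$ with its $0$--framed meridian $U_v$. This leaves the circle of the edge $e \cup f$, and the framings add. Repeating this, we reach the coefficient $-m$.
\epf{Lemma~\ref{reduction}}

The next result is due to Agol \cite{Agol}. We include the short proof in our conventions.

\begin{proposition}
\label{Lspace}
Suppose that every edge of $G$ has weight $1$, that $s(v) \ge 0$ for all $v$, and that every component of $G$ has a vertex of positive weight. Then \eqref{form} is positive definite and $Y(G)$ is an L-space.
\end{proposition}

\pf{Proposition~\ref{Lspace}}
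The first assertion is clear. For the second we use induction on the number of edges. With no edges, $Y(G)$ is a connected sum of lens spaces. By Lemma~\ref{reduction}(1) we may assume that there are no loops.

Suppose that $G-e$ satisfies the hypothesis for some edge $e$. The manifolds $Y(G-e)$, $Y(G/e)$ and $Y(G)$ arise from the slopes $\infty$, $0$ and $-1$ on $c_e$. Expanding the determinant of \eqref{form} in $w(e)$ gives
$$|H_1(Y(G))| = |H_1(Y(G-e))| + |H_1(Y(G/e))|.$$
Since $Y(G-e)$ and $Y(G/e)$ are L-spaces by induction, so is $Y(G)$ \cite[Proposition~2.1]{OS}.

If there is no such edge, then $G$ is a forest with a leaf $v$ of weight $0$. Then $U_v$ is a $0$--framed meridian of the circle of its edge. We erase both and apply the induction hypothesis.
\epf{Proposition~\ref{Lspace}}

\section{Blowing up along a negative edge}
\label{moves}

A weighted plane graph without loops is \textit{almost positive} if all vertex weights are non-negative, one edge has weight $-1$, and all other edges have weight $1$. We call the edge of weight $-1$ the \textit{negative edge}.

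\begin{definition}[\textbf{the moves $S$ and $T$}]
Let $G$ be almost positive with negative edge $ac$. Each move below adds a vertex $v$ and produces an almost positive graph $G'$ with negative edge $av$.
\begin{itemize}
\item $S(a,c)$. Assume that $s(c) \ge 1$. Subdivide $ac$ by $v$, with $w(av) = -1$ and $w(vc) = 1$. Put $s(v) = 1$, increase $s(a)$ by one and decrease $s(c)$ by one.
\item $T(a,c,b)$. Assume that an edge $cb$ with $b \ne a$ is next to $ca$ in the cyclic order at $c$. Draw an edge $ab$ of weight $1$ alongside the path $acb$, so that it cuts off a triangular face. Place $v$ in this face, with $s(v) = 0$, and join it to $a, b, c$ by edges of weights $-1, 1, 1$. Delete $ac$ and $cb$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{blowdown}
For either move, $U_v$ has framing $1$ in $L(G')$, and blowing it down gives the framed link $L(G)$. In particular $Y(G') \cong Y(G)$.
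\end{lemma}

\pf{Lemma~\ref{blowdown}}
By \eqref{form}, the framing of $U_v$ is $1$, and the move increases the framing at each neighbor of $v$ by one. So only the link itself needs to be checked.

For $S(a,c)$, draw $U_a$ and $U_c$ as vertical strands crossing the left and right parts of $U_v$. Since the clasps have weights $-1$ and $1$, the lower arc of $U_v$ passes over both strands and its upper arc passes under both. Thus $U_v$ encircles the two strands, and blowing it down gives the left-handed full twist of the edge $ac$.

For $T(a,c,b)$ it suffices to prove the following, because the resulting edge $ab$ of weight $-1$ cancels the adjacent parallel edge of weight $1$.

\begin{claim}
\label{star}
Blowing down $U_v$ replaces the three edges at $v$ by a triangle with $w(ab) = w(ac) = -1$ and $w(bc) = 1$.
\end{claim}

\pf{Claim~\ref{star}}
The claim is symmetric in $b$ and $c$, so we may assume that $a, b, c$ appear counterclockwise around $v$. Use the picture above, with $U_b$ added as a finger coming from below. The lower arc of $U_v$ passes over the left side of the finger and under its right side. Pull the tip of the finger upward, over the upper arc of $U_v$. Now $U_v$ encircles three parallel strands, namely $U_a$, the left side of the finger, and $U_c$. The right side of the finger lies in front of everything.

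Blowing down inserts a left-handed full twist in the three strands. Write it as a left-handed full twist of the outer two strands, placed on top, together with one turn of the middle strand around both. The former is the edge $ac$. In the latter, the middle strand, going up, passes to the left in front of $U_a$, to the right behind $U_a$ and $U_c$, and back in front of $U_c$. It then descends along the right side of the finger. Hence $U_b$ forms a loop without self-crossings, whose lower part passes over $U_a$ and $U_c$ and whose upper part passes under them. As we saw for the move $S$, these are clasps of weights $-1$ and $1$ respectively.
\epf{Claim~\ref{star}}

This proves the lemma.
\epf{Lemma~\ref{blowdown}}

We write $S^m(a,c)$ for the sequence
$$S(a,c),\ S(a,v_1),\ \dots,\ S(a,v_{m-1}),$$
where $v_j$ is the vertex added by the $j$th move. It increases $s(a)$ by $m$ and decreases $s(c)$ by one. The new negative edge is $av_m$, and $s(v_m)=1$. By Lemma~\ref{reduction}(3) we may regard the path from $v_m$ to $c$ as one edge of weight $1/m$. We call it a \textit{long edge} and write $v_m \sim c$.

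\section{L-space knots from plane graphs}
\label{construction}

Fix $k \ge 1$ and a sequence $\m = (m_0, m_1, \dots, m_{4k+1})$ of integers $m_j \ge 2$. Start with a single negative edge $x_1y_1$, where $s(x_1) = m_0$ and $s(y_1) = 1$. Its chainmail link is a Hopf link with a $0$--framed component, so it describes $S^3$. For $i = 1, \dots, k$ in turn, apply the following eight steps, where the left-hand side names the last vertex added.
\begin{align*}
(1)\quad p_i &= S(y_i, x_i), & (5)\quad\quad\ t_i &= T(q'_i, r_i, p_i),\\
(2)\quad q_i &= S^{m_{4i-3}}(p_i, y_i), & (6)\quad\quad q''_i &= S^{m_{4i-1}}(t_i, q'_i),\\
(3)\quad r_i &= T(q_i, p_i, x_i), & (7)\quad x_{i+1} &= T(q''_i, t_i, r_i),\\
(4)\quad q'_i &= S^{m_{4i-2}}(r_i, q_i), & (8)\quad y_{i+1} &= S^{m_{4i}}(x_{i+1}, q''_i).
\end{align*}
Finish with $z = S^{m_{4k+1}}(y_{k+1}, x_{k+1})$. The resulting graph is connected, and consists of:
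\begin{itemize}
\item the long edges $y_i \sim q_i \sim q'_i \sim q''_i \sim y_{i+1}$ $(1 \le i \le k)$;
\item the negative edge $y_{k+1}z$ and the long edge $z \sim x_{k+1}$;
\item a tree $\mathcal{T}$ with edges $x_ir_i,\ r_ix_{i+1},\ x_{i+1}t_i,\ t_ip_i$ $(1 \le i \le k)$;
\item the \textit{rungs} $x_iq_i,\ p_iq'_i,\ r_iq''_i$ $(1 \le i \le k)$.
\end{itemize}
The vertices $q_i, q'_i, q''_i$ have weight $0$, and $y_1, \dots, y_k, z$ have weight $1$. The remaining weights are
\begin{gather*}
s(x_1) = m_0-1, \quad s(p_i) = m_{4i-3}+1, \quad s(r_i) = m_{4i-2},\\
s(t_i) = m_{4i-1}, \quad s(x_{i+1}) = m_{4i}-1, \quad s(y_{k+1}) = m_{4k+1}+1.
\end{gather*}

The embedding in the plane is not unique, because step (3) can be performed on either side. All the moves from the $i$th round onward take place in a disk $\Delta_i$ around the edge $x_iy_i$ which is negative at the start of that round. This disk meets the rest of the graph only in $x_i$ and $y_i$. Reflecting $\Delta_i$ in the axis through $x_i$ and $y_i$ gives another embedding of the same weighted graph, again obtained by the steps above.

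Put $\ep_i = +1$ if the neighbors $x_i, q''_i, x_{i+1}$ of $r_i$ appear in this order counterclockwise, and $\ep_i = -1$ otherwise. The reflection of $\Delta_i$ changes $\ep_j$ exactly when $j \ge i$. Starting from one embedding, we therefore obtain by such reflections a plane graph $G_\ep(\m)$ for each $\ep = (\ep_1, \dots, \ep_k) \in \{\pm 1\}^k$. We make these choices independently of $\m$.

By Lemma~\ref{blowdown}, $Y(G_\ep(\m)) \cong S^3$. Let $K_\ep(\m) \subset S^3$ be the core of the surgery on $c_e$, where $e$ is the negative edge. In the surgery diagram $L(G_\ep(\m))$, it is the circle around the two strands of the negative clasp.

\begin{proposition}
\label{mutation}
For fixed $\m$, the knots $K_\ep(\m)$ have L-space surgeries with a common integral slope. Any two of them are related by a sequence of genus two mutations.
\end{proposition}

\pf{Proposition~\ref{mutation}}
Changing the weight of the negative edge from $-1$ to $0$ changes the slope on its circle from $1$ to $\infty$. This is an integral surgery on $K_\ep(\m)$, and the result is an L-space by Proposition~\ref{Lspace}. The slope is determined by the linking numbers and surgery coefficients, which do not depend on $\ep$.

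Consider the reflection of $\Delta_i$. Over $\partial \Delta_i$ there is a $2$--sphere, disjoint from all the circles $c_e$, which meets the surgery link in two points of $U_{x_i}$ and two points of $U_{y_i}$. Let $B$ be the ball it bounds on the side not containing the negative edge. Up to isotopy, the reflection changes the surgery link by the $\pi$--rotation $\rho$ of $B$ about the axis through $x_i$ and $y_i$.

Remove from $B$ neighborhoods of its two arcs, and perform the surgeries on the closed components in $B$. This gives a submanifold $Q$ of the exterior of $K_\ep(\m)$, whose boundary is a four-holed sphere with two tubes. The rotation $\rho$ exchanges the ends of each arc and preserves the planar framing. Hence $Q$ is reglued by the involution of $\partial Q$ which agrees with $\rho$ on the four-holed sphere and turns each tube end for end. This involution has two fixed points on the sphere and two on each tube, so it is hyperelliptic.
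\epf{Proposition~\ref{mutation}}

\section{Limits under twisting}
\label{limits}

Put $\alpha = q_1$ and $\omega = y_{k+1}$, and let $V$ consist of $\alpha$, $\omega$ and the vertices of $\mathcal{T}$. The vertex $y_1$ is a leaf of weight $1$, joined to $\alpha$ by a long edge with surgery coefficient $-m_1$. Two slam-dunks remove this leaf and its edge, and change the coefficient of $U_\alpha$ from $0$ to $1/(m_1+1)$. The remaining long edges and the negative edge form two paths:
$$P_1 :\ \alpha \sim q'_1 \sim q''_1 \sim \cdots \sim \omega, \qquad P_2 :\ \omega,\ z,\ x_{k+1}.$$

Let $M_\ep$ be obtained from this surgery description by drilling out $U_v$ for $v \in V$ and $c_e$ for the edges $e$ of $P_1 \cup P_2$, and performing the other surgeries. We call its boundary tori \textit{vertex cusps} and \textit{edge cusps} accordingly. The manifold $M_\ep$ does not depend on $\m$. The exterior of $K_\ep(\m)$ is obtained by filling all its cusps except that of the negative edge, and every filling slope leaves any finite set as $\min_j m_j \to \infty$.

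\begin{proposition}
\label{hyperbolic}
The manifold $M_\ep$ is hyperbolic. Hence $K_\ep(\m)$ is a hyperbolic knot if all $m_j$ are sufficiently large.
\end{proposition}

We begin with some auxiliary fillings. Choose edges $e_1 \subset P_1$ and $e_2 \subset P_2$, and let $M_\ep(e_1,e_2)$ be the result of filling all the other edge cusps along the slope $0$. By Lemma~\ref{reduction}(2), this contracts each interior vertex of $P_j$ into an end of $P_j$. We obtain a simple plane graph $\Gamma_\ep(e_1,e_2)$ with vertex set $V$. It consists of $\mathcal{T}$, the edges $e_1 = \alpha\omega$ and $e_2 = \omega x_{k+1}$, and the rungs, each of which now ends at $\alpha$ or $\omega$. Give all its edges weight $1$. Twisting along the disks bounded by $c_{e_1}$ and $c_{e_2}$ identifies $M_\ep(e_1,e_2)$ with the exterior of the link
$$L(\Gamma_\ep(e_1,e_2)) \cup c_{e_1} \cup c_{e_2} \subset S^3.$$

\begin{lemma}
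\label{augmented}
For any $e_1$ and $e_2$, the manifold $M_\ep(e_1,e_2)$ is hyperbolic.
\end{lemma}

\pf{Lemma~\ref{augmented}}
The graph $\Gamma = \Gamma_\ep(e_1,e_2)$ is $2$--connected. Indeed, $\alpha$ and $\omega$ are adjacent to each other and to $\mathcal{T}$, and each of the leaves $x_1, p_1, \dots, p_k$ of $\mathcal{T}$ is adjacent to $\alpha$ or $\omega$.

The diagram of $L(\Gamma)$ is connected, reduced and alternating. Its regions correspond to the vertices, edges and faces of $\Gamma$. By $2$--connectivity no two regions share two arcs, so the diagram is prime. It has more than two components, so $L(\Gamma)$ is not a $(2,n)$--torus link, and it is hyperbolic by Menasco \cite{Men}.

Adams \cite{Adams} proved that such a link remains hyperbolic when we add mutually non-isotopic circles which bound disjoint vertical disks, provided that each disk meets the link twice and each circle meets the plane in two non-adjacent regions. The circles $c_{e_1}$ and $c_{e_2}$ satisfy these conditions; they are distinguished by their linking numbers with $U_\alpha$.
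\epf{Lemma~\ref{augmented}}

Denote by $\mu_v$ the meridian of $U_v$, and by $\nu_e$ and $\lambda_e$ the meridian and the longitude of $c_e$. In homology, $\lambda_{uv} = \pm(\mu_u - \mu_v)$. The group $H_1(M_\ep(e_1,e_2))$ is free on $\nu_{e_1}$, $\nu_{e_2}$ and the classes $\mu_v$ $(v \in V)$.

\medskip

\pf{Proposition~\ref{hyperbolic}}
Write $M = M_\ep$. Since $M$ embeds in $S^3$, every closed surface in $M$ separates. A sphere in $M$ bounds a ball in every $M_\ep(e_1,e_2)$, always on the side without vertex cusps. Each edge cusp is left unfilled for some choice of $e_1$ and $e_2$, so this side has no cusps at all and is a ball in $M$. Thus $M$ is irreducible.

Let $F$ be an essential torus in $M$. By Lemma~\ref{augmented}, one side $W$ of $F$ has at most one vertex cusp. The other side then has more than one.

\begin{claim}
\label{nocusp}
$W$ contains no cusp of $M$.
\end{claim}

\pf{Claim~\ref{nocusp}}
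Suppose that a cusp of $W$ is left unfilled in $M_\ep(e_1,e_2)$. Then $F$ has cusps on both sides in this hyperbolic manifold, so it is boundary parallel there, and $W$ becomes a collar of that cusp. If $W$ has just one cusp, this contradicts the essentiality of $F$. It also shows that no two cusps of $W$ can be left unfilled at the same time.

The remaining possibility is that $W$ contains the cusps of two edges $e, f$ of one path $P_j$. Take $e_j = e$. Since $W$ becomes a collar, in $H_1(M_\ep(e_1,e_2))$ we have
\begin{equation}
\label{span}
\nu_f \in \langle \nu_e, \lambda_e \rangle.
\end{equation}
Let $n \ge 1$ be the number of vertices of $P_j$ between $e$ and $f$. They are all contracted into the same end $d$ of $P_j$, so their meridians are homologous to $\mu_d$. Each such vertex $u$ either has weight $1$ and no rung, or has weight $0$ and one rung $ub$. The surgery on $U_u$ therefore says that the meridians of the two adjacent edge cusps, suitably oriented, differ by $\mu_u$ or by $\mu_u - \mu_b$ respectively. Adding these relations gives
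$$\pm\nu_e \pm \nu_f = n\mu_d - \sum_b \mu_b,$$
where $b$ runs over the ends in $\mathcal{T}$ of the rungs involved.

If $j = 1$, then $\lambda_e = \pm(\mu_\alpha - \mu_\omega)$ and $d \in \{\alpha, \omega\}$. If $j = 2$, then $\lambda_e = \pm(\mu_\omega - \mu_{x_{k+1}})$ and the sum is empty. In neither case does the right-hand side lie in $\langle \nu_e, \lambda_e \rangle$. This contradicts \eqref{span}.
\epf{Claim~\ref{nocusp}}

\begin{claim}
\label{null}
The map $H_1(W) \to H_1(M)$ is zero.
\end{claim}

\pf{Claim~\ref{null}}
By Claim~\ref{nocusp}, $F$ is not boundary parallel in $M_\ep(e_1,e_2)$, so it is compressible there. As $W$ is not a solid torus, it lies in a ball. Hence a class $\gamma$ in the image of $H_1(W)$ vanishes in every $M_\ep(e_1,e_2)$. In particular, we can write $\gamma = \sum a_e\lambda_e$, where $e$ runs over the edges of $P_1 \cup P_2$. Its image in $H_1(M_\ep(e_1,e_2))$ is $a_{e_1}\lambda_{e_1} + a_{e_2}\lambda_{e_2}$, and $\lambda_{e_1}, \lambda_{e_2}$ are linearly independent there. Since $e_1$ and $e_2$ are arbitrary, all $a_e$ vanish.
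\epf{Claim~\ref{null}}

By Claim~\ref{nocusp}, all the cusps of $M$ lie in one piece $M_0$ of its torus decomposition. There are more than four cusps. If $M_0$ were Seifert fibered, a vertical torus cutting off two of them would contradict Claim~\ref{nocusp}. So $M_0$ is hyperbolic by Thurston's hyperbolization theorem \cite{T2}.

Suppose that $M_0 \ne M$, and let $W$ be a component of the closure of $M - M_0$. For large $m_j$, the filling of $M_0$ in the exterior of $K_\ep(\m)$ is hyperbolic \cite{T1}, so $\partial W$ is incompressible in this exterior. By Claim~\ref{null}, $\pi_1(\partial W) \cong \mathbb{Z}^2$ lies in the commutator subgroup of the knot group. But $K_\ep(\m)$ is an L-space knot, hence fibered \cite{Ni}, and this subgroup is free. Thus $M = M_0$. The last assertion follows from the hyperbolic Dehn surgery theorem \cite{T1}.
\epf{Proposition~\ref{hyperbolic}}

\section{Distinguishing the mutants}
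\label{distinct}

The goal of this section is to prove Theorem~\ref{mutants}. We first show that an isotopy between two of our knots must respect the labels of the filled cusps.

The parameter $m_0$ controls the filling of one cusp of $M_\ep$, that of $x_1$. Each $m_j$ with $j \ge 1$ occurs in a step $S^{m_j}(a,c)$ and controls two fillings, on the vertex cusp of $a$ and on the cusp of the new long edge. For $j = 1$ the second of these has become the vertex cusp of $\alpha$; the slam-dunks identify its filling core with that of the long edge. We call the two cores the \textit{$j$th pair}.

\begin{lemma}
\label{linking}
Fix $j \ge 1$ and all parameters other than $m_j$. For all but at most one value of $m_j$, the two knots of the $j$th pair have linking numbers with $K_\ep(\m)$ of different absolute values. These absolute values do not depend on $\ep$.
\end{lemma}

\pf{Lemma~\ref{linking}}
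The last assertion holds because the linking matrix does not depend on $\ep$. Write $K = K_\ep(\m)$, and regard long edges as paths. Undo the moves one at a time by Lemma~\ref{blowdown}, carrying $K$ along. At any stage, let $\Lambda$ be the linking matrix and let $\kappa(u)$ be the linking number of $K$ with $U_u$ in the diagram. Let $-\psi(u)$ be the linking number of $K$ with $\mu_u$ in the surgered manifold $S^3$. Then $\psi(u)$ does not depend on the stage, and
\begin{equation}
\label{potential}
\Lambda\psi = \kappa.
\end{equation}
Blowing down the newest vertex $v$ subtracts $\kappa(v)$ from $\kappa(a)$ and adds it to $\kappa(c)$. For the move $T$ it also adds it to $\kappa(b)$.

Color $x_1$ white and $y_1$ black, and give each new vertex the color of $c$. The ends of the negative edge then always have different colors. In steps (3), (5) and (7), the vertices $b$, $c$ and $v$ are all white. Orient $K$ so that at the outset $\kappa(z) = 1$ and $\kappa(\omega) = -1$; the other values are $0$. By induction, at every stage $\kappa \ge 0$ on white vertices, $\kappa \le 0$ on black vertices, and $\kappa \ne 0$ at both ends of the negative edge.

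Let the step in question be $S^m(a,c)$, where $m = m_j$, with new vertices $v_1, \dots, v_m$. Let $\sigma \ne 0$ be the value of $\kappa(v_m)$ when $v_m$ is blown down. It depends only on the later parameters. Each $v_l$ has $\kappa(v_l) = \sigma$ when it is blown down, so the row of $v_1$ in \eqref{potential} gives
$$\psi(v_1) - \psi(c) + \psi(a) = \sigma.$$
Up to sign, the two cores are homologous in the exterior of $K$ to $\mu_a$ and to $\mu_{v_1} - \mu_c$. So their linking numbers with $K$ have absolute values $|\psi(a)|$ and $|\sigma - \psi(a)|$. These are equal only if $2\psi(a) = \sigma$.

Now let $G_0$ be the graph just before this step, with the unimodular matrix $\Lambda_0$. At this stage $\kappa(a)$ is a constant minus $m\sigma$, and the other values of $\kappa$ do not depend on $m$. By \eqref{potential}, $\psi(a)$ is an affine function of $m$ with slope $-\sigma(\Lambda_0^{-1})_{aa}$. It remains to show that the cofactor of $\Lambda_0$ at $a$ is not zero.

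This cofactor is the determinant of \eqref{form} for the graph $G_0 - a$, where the weight of $c$ is decreased by one and the weights of the other neighbors of $a$ are increased by one. All these weights are non-negative, and each component not containing $c$ has a vertex of positive weight. The component of $c$ has one as well. Indeed, in step (2) and in the final step $s(c) \ge 2$ in $G_0$, while in steps (4), (6) and (8) the vertex $c$ is adjacent to another neighbor of $a$. So the cofactor is positive by Proposition~\ref{Lspace}.
\epf{Lemma~\ref{linking}}

For a large integer $n$, consider the sequences $\m$ with $n^{j+1} \le m_j \le 2n^{j+1}$ for all $j$. By Lemma~\ref{linking}, the proportion of them for which some pair has linking numbers of equal absolute value is at most $(4k+1)/n$. For each $n > 4k+1$, choose such a sequence $\m(n)$ for which no pair has this property.

\begin{lemma}
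\label{limit}
Suppose that $K_\ep(\m(n))$ and $K_{\ep'}(\m(n))$ are isotopic for infinitely many $n$. Then there is an orientation preserving homeomorphism $h : M_\ep \to M_{\ep'}$ which sends each cusp to the cusp with the same label, and which acts on its first homology by $\pm\mathrm{id}$ with respect to the meridian-longitude bases.
\end{lemma}

\pf{Lemma~\ref{limit}}
We use Proposition~\ref{hyperbolic} and the hyperbolic Dehn surgery theorem \cite{T1, NZ}. For large $n$, the filling cores are closed geodesics in the two knot complements, and a core controlled by $m_j$ has length comparable to $m_j^{-2}$. The lengths of all other primitive closed geodesics are bounded away from $0$. By Mostow rigidity, the isotopy gives an orientation preserving isometry of the complements, which must send cores to cores. Since the parameters have different orders of growth, it preserves the core controlled by $m_0$ and each pair. By the choice of $\m(n)$ it does not exchange the members of a pair.

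We thus obtain a homeomorphism $M_\ep \to M_{\ep'}$ which preserves labels and filling slopes. There are only finitely many such homeomorphisms up to isotopy, so one of them, $h$, occurs for infinitely many $n$. On each filled cusp $h$ fixes infinitely many slopes, and so acts by $\pm\mathrm{id}$. On the cusp of the negative edge it preserves the meridian and the longitude of the knot. These two slopes are the same for $\ep$ and $\ep'$, and $h$ preserves orientation, so it acts by $\pm\mathrm{id}$ there too.
\epf{Lemma~\ref{limit}}

The limit manifolds can be filled in ways which the knot exteriors cannot, and this allows us to recover $\ep$.

\begin{proposition}
\label{signs}
If there is a homeomorphism $h$ as in Lemma~\ref{limit}, then $\ep' = \pm\ep$.
\end{proposition}

\pf{Proposition~\ref{signs}}
Let $\eta_v = \pm 1$ be the sign by which $h$ acts on the vertex cusp of $v$. Choose $e_1$ and $e_2$. Fill their cusps along the slope $-1$, the other edge cusps along the slope $0$, and the vertex cusps along meridians. Since $h$ preserves all slopes, it extends to an orientation preserving homeomorphism of $S^3$ which carries $L(\Gamma_\ep(e_1,e_2))$ to $L(\Gamma_{\ep'}(e_1,e_2))$ and sends $U_v$ to $\eta_vU_v$. Adjacent components have linking number $-1$ in both links, and the graph is connected. Hence all $\eta_v$ are equal to one sign $\eta$.

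Fix $i$, and take for $e_1$ the long edge $q'_i \sim q''_i$. The subgraph $\Theta$ spanned by the seven vertices $\alpha, \omega, x_i, r_i, x_{i+1}, t_i, p_i$ has the edges
$$\alpha\omega, \quad \omega r_i, \quad \omega x_{i+1}, \quad r_ix_{i+1}, \quad \alpha x_i, \quad x_ir_i, \quad \alpha p_i, \quad p_it_i, \quad t_ix_{i+1}.$$
Here $\omega x_{i+1}$ is the rung $x_{i+1}q_{i+1}$ if $i < k$, and is $e_2$ if $i = k$. Thus $\Theta$ is a subdivision of the complete graph on $\alpha, \omega, r_i, x_{i+1}$. Let $\Theta_\ep$ and $\Theta_{\ep'}$ be its two embeddings. Our homeomorphism carries the sublink $L(\Theta_\ep)$ to $L(\Theta_{\ep'})$. As in the proof of Lemma~\ref{augmented}, their diagrams are reduced, prime and alternating.

By the flyping theorem of Menasco and Thistlethwaite \cite{MT}, an orientation preserving homeomorphism between two such links is isotopic, through homeomorphisms of pairs, to a composition of flypes and flat homeomorphisms. A flat homeomorphism preserves the projection sphere and carries one diagram to the other.

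A flype uses a circle which passes through a crossing and meets the diagram in two further points. Consider a crossing of the clasp of an edge $uv$. Since $\Theta$ is simple and $2$--connected, and $\Theta - \{u,v\}$ is connected, any such circle has a side containing either no crossing or only the other crossing of that clasp. So flypes change these diagrams only by flat homeomorphisms.

It follows that the cyclic order in which $U_{r_i}$ meets its three clasps is preserved if $\eta = 1$ and reversed if $\eta = -1$. This cyclic order is the counterclockwise order of the edges at $r_i$, which is recorded by $\ep_i$. Therefore $\ep'_i = \eta\ep_i$ for every $i$.
\epf{Proposition~\ref{signs}}

\pf{Theorem~\ref{mutants}}
Consider the $2^{k-1}$ sequences $\ep$ with $\ep_1 = 1$. For sufficiently large $n$, the knots $K_\ep(\m(n))$ are hyperbolic by Proposition~\ref{hyperbolic}, and no two of them are isotopic by Lemma~\ref{limit} and Proposition~\ref{signs}. By Proposition~\ref{mutation} they are related by genus two mutations and have a common L-space surgery slope. If this slope is negative, we replace all of them by their mirror images.
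\epf{Theorem~\ref{mutants}}

\section{Questions}
\label{questions}

\subsection{Growth of the multiplicity.}
Let $N(g)$ be the supremum of the number of positive L-space knots of genus at most $g$ with a common Alexander polynomial. By Corollary~\ref{botany}, $N(g)$ has no finite bound independent of $g$. Our proof gives no rate, because it does not specify how large the twisting parameters must be.

\begin{question}
Is $N(g)$ bounded by a polynomial in $g$?
\end{question}

\subsection{Other sources of coincidence.}
All the coincidences constructed here come from genus two mutation.

\begin{question}
Are there arbitrarily many hyperbolic L-space knots with the same Alexander polynomial and mutually distinct volumes?
\end{question}

\subsection{Concordance.}
Baker \cite{Baker} showed that two distinct concordant fibered knots supporting the tight contact structure on $S^3$ would give a counterexample to the slice-ribbon conjecture. That conjecture therefore predicts that the knots in Theorem~\ref{mutants} are mutually non-concordant, although no invariant derived from $\mathrm{CFK}^\infty$ separates them.

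\begin{question}
Are the knots $K_\ep(\m(n))$ with $\ep_1 = 1$ mutually non-concordant for large $n$?
\end{question}

\end{document}
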